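# Probing the Multipole Moments of Each Body with the Inspiral of Non-Precessing Binaries

Claude

*Autonomous unpublished manuscript*

## Abstract

Aligned-spin tests of the no-hair theorem usually assume that both bodies have the same spin-induced quadrupole coefficient. We show that this assumption can be dropped, for the quadrupole and for every higher moment. Within the post-Newtonian expansion, and for a known tidal response, the signal received by one observer determines all mass and current multipole moments of both bodies. This holds at every mass ratio, including equal masses, and at every inclination except face-on. It extends Ryan's theorem from a test particle to comparable masses. The proof uses amplitude terms in the first and third harmonics, which we derive in closed form for all multipole orders. Both quadrupoles are determined whatever the tidal response, and for non-absorbing bodies so are the octupoles and hexadecapoles. For identical bodies, where phase-based tests have a singular Fisher matrix, we obtain a finite leading-order error on the antisymmetric quadrupole for TianQin.

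## I. Introduction

The mass and current multipole moments of a Kerr black hole of mass $m$ and spin $ma$ obey [1]

$$M_\ell+iS_\ell=m(ia)^\ell .\tag{1}$$

Other compact objects need not. Their quadrupole is written $M_2=-\kappa\chi^2m^3$, with $\chi=a/m$, so that $\kappa=1$ for a black hole. It enters the inspiral phase at second post-Newtonian (2PN) order [2], which allows a test of the nature of a binary [3].

For massive binaries, LISA [4] and TianQin [5] are expected to constrain $\kappa_s=(\kappa_1+\kappa_2)/2$ to about $0.1$. Kong and Zhang [5] fix $\kappa_a=(\kappa_1-\kappa_2)/2$ to zero and name this as a limitation of their test. Both coefficients have been varied using the higher-order phase terms [6,7], at the price of strong correlations. Those studies keep the antisymmetric octupole fixed. Spin precession can separate the two quadrupoles [8], but it is absent for aligned spins.

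A much stronger statement is known for extreme mass ratios. Ryan [9] showed that the waves from a test particle determine every multipole moment of the central body, and Li and Lovelace [10] added tidal coupling. We know of no counterpart for two non-precessing bodies of comparable mass, where each multipole order brings two unknowns.

In this work we prove such a counterpart. The frequency evolution gives the sum of the two moments at each order, and the odd harmonics give their difference. The quadrupole terms in these harmonics are known [11,12], and the modes are complete through 3.5PN order [12]. The difference terms needed for the octupole and beyond start at 4PN order, and we derive them here for every $\ell$.

Section II describes the waveform, noise and statistics. Section III derives the coefficients, proves the theorem and applies it to TianQin. Section IV concludes, and an appendix contains two curvature calculations. We set $G=c=1$, and all masses are redshifted.

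## II. Method

### A. Waveform

Two axisymmetric, reflection-symmetric bodies move on a quasi-circular orbit of frequency $\omega$, with their axes normal to the orbital plane. Let $M=m_1+m_2$, $X_A=m_A/M$, $\eta=X_1X_2$, $\delta=X_1-X_2$ and $v=(M\omega)^{1/3}$. We use units with $M=1$ and define

$$q_\ell^{A}=\begin{cases}M_\ell^A/m_A,&\ell\text{ even},\\ S_\ell^A/m_A,&\ell\text{ odd},\end{cases}\qquad q_\ell^\pm=q_\ell^{1}\pm q_\ell^{2}.\tag{2}$$

Thus $q_1^A=X_A\chi_A$ and $q_2^A=-\kappa_AX_A^2\chi_A^2$.

Each body is described by the worldline action of Levi and Steinhoff [13], with arbitrary multipole constants. Besides the mass and spin terms, its Lagrangian per unit proper time contains, for each $\ell\ge2$,

$$L_\ell=\frac1{\ell!}\frac{d^{\ell-2}}{ds^{\ell-2}}\begin{cases}-M_\ell E_{ee},&\ell\text{ even},\\ \ \ S_\ell B_{ee},&\ell\text{ odd}.\end{cases}\tag{3}$$

Here $s$ is the length along the spacelike geodesic launched along the body's axis, and $e$ is its tangent. $E$ and $B$ are the electric and magnetic Weyl tensors relative to the parallel-transported four-velocity. The derivative is taken at $s=0$.

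Unless stated otherwise, we make the following assumption.

**(T)** The tidal response, including absorption, is either absent or a known function of each body's mass and spin.

We work with the standard PN expansion in $v$ and $\ln v$, and with energy balance [14]. "Order $n$" means a term $v^n$, and $[F]_n$ denotes its coefficient in $F$.

An observer at inclination $\iota$ and distance $D$ receives $h=h_+-ih_\times=\sum_m h_m$. The harmonic $h_m$ is the sum of all $(l,m)$ modes with that $m$. With $\mu=\cos\iota$, $\mathcal A=\eta v^2/D$ and orbital phase $\varphi$, we write, up to constant phases,

$$\begin{aligned}
h_1&=\tfrac18\mathcal A\,v\sin\iota\,(1+\mu)\,H_1e^{-i\varphi},\\
h_2&=\mathcal A\,(1+\mu)^2H_2e^{-2i\varphi},\\
h_3&=\tfrac98\mathcal A\,v\sin\iota\,(1+\mu)^2H_3e^{-3i\varphi}.
\end{aligned}\tag{4}$$

Higher $H_m$ are normalized likewise, by $\mathcal Av^{m-2}$. The harmonics $h_{-m}$ follow from $\mu\to-\mu$ and complex conjugation. Define also $\mathcal N=\dot\omega/(\frac{96}{5}\eta v^{11})$. The lowest terms are [14]

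$$\begin{aligned}
H_1&=(5+\mu)\delta-8q_1^-v+O(v^2),\qquad H_2=1+O(v^2),\qquad H_3=\delta+O(v^2),\\
\mathcal N&=1-\left(\tfrac{743}{336}+\tfrac{11}{4}\eta\right)v^2+\left(4\pi-\tfrac{47}{6}q_1^+-\tfrac{19}{12}\delta q_1^-\right)v^3+O(v^4).
\end{aligned}\tag{5}$$

**Emission amplitudes.** We obtain these from the part of the action linear in a weak test wave, as in effective field theory [15]. In the near zone the wave is described by potentials $\phi$ and $\psi$, with $E_{ij}=-\partial_i\partial_j\phi$ and $B_{ij}=\frac12\partial_i\partial_j\psi$. A mass couples as $m(\phi+\mathbf v\cdot\mathbf A)$, where $\nabla\times\mathbf A=\nabla\psi$, and a spin couples as $\frac12\mathbf S\cdot\nabla\psi$.

Let $w=x+iy$. The coupling $I_m$ to $\phi=w^m$ gives the $(m,m)$ mode, and the coupling $J$ to $\psi=zw$ gives the $(2,1)$ mode. Place the bodies at signed radii $y_1=X_2r$ and $y_2=-X_1r$, with $r\simeq v^{-2}$, and drop the phase factors. At leading order,

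$$I_m=\sum_A m_Ay_A^m,\qquad J=\sum_A\left(\tfrac13m_A\omega y_A^3+\tfrac12S_1^Ay_A\right).\tag{6}$$

The mass dipole $I_1$ vanishes. Comparison with Eq. (5) fixes the normalizations:

$$H_1\ni-16v^3J/\eta,\qquad H_2\ni v^4I_2/\eta,\qquad H_3\ni-v^6I_3/\eta.\tag{7}$$

**Order counting.** To first order in a moment, the action changes by $\int L_\ell\,d\tau$, evaluated in the metric without that moment. A moment with $\ell\ge2$ therefore reaches the signal by three routes.

- *Orbit.* Its coupling to the companion's field changes $y_A(\omega)$ and the energy. This coupling scales as $m_BM_\ell/r^{\ell+1}$ or $m_BS_\ell\,\omega/r^\ell$.
- *Direct.* It couples to the curvature of the wave alone. Per unit strain, this scales as $\omega^\ell v^m$ times the moment in harmonic $m$. The point-mass coupling scales as $v^m$ for $m\ge2$ and as $v^3$ for $m=1$.
- *Mixed.* It couples to the curvature bilinear in the wave and the companion's mass. This scales as $m_BM_\ell\phi/r^{\ell+1}$ or $m_BS_\ell\psi/r^{\ell+1}$. By time reversal, pairing $M_\ell$ with $\psi$, or $S_\ell$ with $\phi$, costs a factor of velocity.

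Modes other than $(m,m)$, $(2,1)$ and $(3,1)$ are smaller by at least $v^2$ within their harmonic. The lowest orders are then as follows.

| Route | $M_\ell$ (even $\ell$) | $S_\ell$ (odd $\ell\ge3$) |
|---|---|---|
| Orbit | $2\ell$ | $2\ell+1$ |
| Direct, in $H_1$ | $3\ell-2$ | $3\ell-2$ |
| Direct, in $H_{m\ge2}$ | $3\ell$ | $3\ell$ |
| Mixed, in $H_1$ | $2\ell+2$ | $2\ell+1$ |
| Mixed, in $H_{m\ge2}$ | $2\ell+2$ | $2\ell+3$ |

Hence $q_\ell$ is absent below order

$$n_\ell=2\ell\quad(\ell\text{ even}),\qquad n_\ell=2\ell+1\quad(\ell\text{ odd}).\tag{8}$$

Its products with spins, other moments, tails or tidal terms appear later. They cost at least one more order in $H_1$, and at least three more in $\mathcal N$ and $H_{m\ge2}$. Reading $\varphi$ from the phase of $h_2$ changes the dependence on $q_\ell$ only from order $n_\ell+3$, which we never use.

### B. The Response and Noise of TianQin

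At low frequency, TianQin's strain noise is [5,16]

$$S_n\propto S_x+\frac{4S_a}{(2\pi f)^4}\left(1+\frac{0.1\,\mathrm{mHz}}{f}\right),\tag{9}$$

with $S_x=10^{-24}\,\mathrm{m^2/Hz}$ and $S_a=10^{-30}\,\mathrm{m^2s^{-4}/Hz}$. Between $0.1$ and $7$ mHz this is approximately $S_n\propto f^{-4}$, which we adopt for the forecast. We weight both polarizations equally, as in an average over the polarization angle.

### C. Parameter Estimation

In the stationary-phase approximation, distinct harmonics are orthogonal and

$$\|h\|^2\propto\sum_m\int\frac{|h_m|^2\,dt}{S_n(|m|\omega/2\pi)}.\tag{10}$$

The Fisher matrix $\Gamma$ is the quadratic form $\|\sum_i\xi_i\,\partial h/\partial\theta_i\|^2$ in the displacements $\xi_i$ of the parameters $\theta_i$. The marginalized error obeys $(\Delta\theta_i)^{-2}=\min\Gamma(\xi,\xi)$, where the minimum is over all $\xi$ with $\xi_i=1$. We integrate up to a cutoff $v_c$, and $\rho$ denotes the signal-to-noise ratio up to that cutoff.

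## III. Result

### A. Sums and Differences of the Moments

Below, $P_\ell$ is the Legendre polynomial, and $P_\ell(0)\ne0$ for even $\ell$.

**Lemma 1.** *For $\ell\ge2$, $[\mathcal N]_{n_\ell}$ equals $\alpha_\ell q_\ell^+$ plus terms that depend only on lower moments, where*

$$\alpha_\ell=\begin{cases}\frac23(\ell+1)(2\ell+1)P_\ell(0),&\ell\text{ even},\\[2pt] -\frac43\ell(2\ell+5)P_{\ell-1}(0),&\ell\text{ odd}.\end{cases}\tag{11}$$

*At this order the orbit depends on $q_\ell$ only through $q_\ell^+$.*

*Proof.* A circular orbit is a stationary point in $r$ of the corotating Lagrangian

$$L=\eta\left(\tfrac12\omega^2r^2+r^{-1}+C\omega^jr^{-k}\right).$$

For a mass moment, the Newtonian potential gives $C=P_\ell(0)q_\ell^+$, $j=0$ and $k=\ell+1$. For a current moment, the rotating frame has $\psi=2\omega z$. Equation (A4) then gives $C=-2P_{\ell-1}(0)q_\ell^+$, $j=1$ and $k=\ell$. In both cases $3j+2k=n+2$, with $n=n_\ell$.

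By the table, the moment does not yet contribute to $I_1$, so $y_1=X_2r$ and $y_2=-X_1r$ still hold. The condition $\partial_rL=0$ and the energy $\mathcal E=\omega\partial_\omega L-L$ give

$$\frac{dr}{r}=\frac k3Cv^n,\qquad \mathcal E=-\frac\eta2v^2+\frac{n-1}{3}\eta Cv^{n+2}.$$

At this order the flux changes only through its factor $r^4$. Energy balance therefore adds $\frac13[4k+(n-1)(n+2)]Cv^n$ to $\mathcal N$, which is Eq. (11). ∎

Lemma 1 is the two-body form of Ryan's leading terms [9]. The values $\alpha_2=-5$ and $\alpha_3=22$ reproduce the known phase coefficients $-50$ and $-440$ of the quadrupole and octupole [2,7,17].

**Lemma 2.** *For $\ell=2$ and for odd $\ell\ge3$, $[H_1]_{n_\ell}$ equals $\beta_\ell q_\ell^-$ plus terms that depend only on $q_\ell^+$ and lower moments, where*

$$\beta_2=4(1+\mu),\qquad \beta_3=\tfrac43(1+\mu+\mu^2),\qquad \beta_\ell=\frac{8(\ell-4)}{\ell(\ell-2)}P_{\ell-1}(0)\quad(\ell\ge5).\tag{12}$$

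*Proof.* The orbit route involves only $q_\ell^+$. The direct route contributes at order $n_\ell$ for $\ell=2,3$, and the mixed route contributes for odd $\ell$.

*Direct route.* Take a circularly polarized wave with direction $\hat{\mathbf k}=(\sin\iota,0,\mu)$ and polarization $\boldsymbol\epsilon=(\mu,i,-\sin\iota)$:

$$B_{ij}=iE_{ij}=B_0\,\epsilon_i\epsilon_j\,e^{i\omega(\hat{\mathbf k}\cdot\mathbf x-t)}.$$

Its Weyl tensor is the square of a null bivector. To first order in its velocity $\mathbf v$, a body therefore sees

$$B_{zz}=B_0\left[\epsilon_z(1-\hat{\mathbf k}\cdot\mathbf v)+\mu\,\boldsymbol\epsilon\cdot\mathbf v\right]^2e^{i\omega(\hat{\mathbf k}\cdot\mathbf x-t)}.$$

The $e^{i\varphi}$ part of its position is $\frac12y_A(1,-i,0)$, and that of its velocity is $i\omega$ times this. The time average of $B_{zz}$ is thus

$$-\tfrac i2\,\omega y_AB_0\sin\iota\,(1+\mu)^2 .$$

Each $d/ds$ in Eq. (3) gives a factor $i\omega\mu$. The same wave contains the potential $\psi=-B_0\sin\iota\,(1+\mu)\,zw\,e^{-i\omega t}$. For this observer, the direct coupling is therefore equivalent to

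$$dJ=\frac{i\omega(1+\mu)}{2\,\ell!}(i\omega\mu)^{\ell-2}\sum_Ay_A\,(iM_\ell^A+S_\ell^A).\tag{13}$$

Now use $\sum_Am_Aq_\ell^Ay_A=\eta rq_\ell^-$ and Eq. (7). The contribution to $H_1$ is $4(1+\mu)q_2^-v^4$ for $\ell=2$, and $\frac43\mu(1+\mu)q_3^-v^7$ for $\ell=3$.

*Mixed route.* Put $g=w$ in Eq. (A4) and add the contribution of body 2. This gives

$$dJ=\eta P_{\ell-1}(0)\,r^{1-\ell}\left[\frac\delta2q_\ell^++\frac{4-\ell}{2\ell(\ell-2)}q_\ell^-\right].\tag{14}$$

By Eq. (7), this is the stated $\beta_\ell$ for $\ell\ge5$. For $\ell=3$ it contributes $\frac43$, which adds to the direct term. ∎

The value of $\beta_2$ agrees with the known $(2,1)$ and $(3,1)$ modes [11,12]. The direct terms can also be projected on the $(3,1)$ pattern $3\mu-1$. They then involve the combination $M_2+\frac12\omega S_3$, in agreement with Eqs. (3.19e) and (3.19g) of Ref. [12].

For even $\ell\ge4$, the first harmonic contains no $q_\ell^-$ at order $n_\ell$. The difference appears two orders later.

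**Lemma 3.** *For even $\ell\ge4$,*

$$\left[H_3-\tfrac32\delta H_2\right]_{2\ell+2}=-\frac\ell4P_\ell(0)\,q_\ell^-\tag{15}$$

*plus terms that depend only on $q_\ell^+$ and lower moments.*

*Proof.* Direct terms are absent, because $3\ell>2\ell+2$. The leading change of the orbit also feeds into the 1PN point-mass terms and the modes with $l>m$. By Lemma 1, these contributions involve only $q_\ell^+$. What remains in $I_m$ is a 1PN shift of each $y_A$, together with the mixed term (A1).

Terms linear in $\nabla\phi(y_A)$ act on every $I_m$ exactly as a shift of $y_A$ does, so we absorb them in that shift. The rest of Eq. (A1) acts as a change of the masses in Eq. (6):

$$dm_1=-(\ell+1)u_1-u_2,\qquad dm_2=-(\ell+1)u_2-u_1,\qquad u_A=\eta P_\ell(0)q_\ell^Av^{2\ell+2}.$$

The part proportional to $q_\ell^-$ leaves the total mass fixed and changes $\delta$ by

$$d\delta=-\ell\,\eta P_\ell(0)\,q_\ell^-v^{2\ell+2}.\tag{16}$$

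The condition $I_1=0$ fixes one of the two shifts, leaving only an unknown $dr$. We then have $I_2=\eta r^2$ and $I_3=-\eta\delta r^3$, with $\eta=(1-\delta^2)/4$. Varying these gives

$$dH_2=d\ln\eta+2\,d\ln r,\qquad dH_3=d\delta+\delta\,(d\ln\eta+3\,d\ln r).$$

The unknown $dr$ cancels in the combination

$$dH_3-\tfrac32\delta\,dH_2=d\delta-\tfrac12\delta\,d\ln\eta=\frac{d\delta}{4\eta}.$$

Inserting Eq. (16) proves the lemma. ∎

As a check, let $K$ be the kinetic energy and $u=u_1+u_2$. The total 1PN source is $1+3K-2\eta/r-(\ell+2)u$. With the virial relation $2K=\eta/r+(\ell+1)u$, this equals the total energy $1+K-\eta/r-u$, as it must.

### B. Reconstruction of Both Bodies

**Theorem.** *Assume (T) and $0<\iota<\pi$. The PN expansion of the signal at one observer determines both masses and all multipole moments of both bodies, up to exchange of their labels. Once the masses and orientation are fixed, the moments with $\ell\le L$ follow from coefficients of order at most $2L+2$ in $\mathcal N$, $H_1$, $H_2$ and $H_3$. They solve a triangular system whose diagonal is independent of the mass ratio and the spins.*

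*Proof.* We first fix the masses and orientation. Restoring $M$, the first two terms of $\dot\omega(\omega)$ give $\eta M^{5/3}$ and $(\frac{743}{336}+\frac{11}4\eta)\eta^{-2/5}$. The latter is strictly decreasing on $0<\eta\le\frac14$, so both masses follow.

The limit $|h_{-2}/h_2|\to\tan^4(\iota/2)$ gives $\iota$, and the amplitude then gives $D$. The phases of $h_{\pm2}$ fix the polarization angle and $\varphi$, up to a common shift by multiples of $\pi/2$. The leading term of $h_4$ is proportional to $(1-3\eta)\sin^2\iota\ne0$ [14], and its sign fixes $\varphi$ modulo $\pi$. A shift by $\pi$ exchanges the labels, and for $\delta\neq0$ the sign of $H_3$ tells which body is heavier. The functions $\mathcal N$ and $H_m$ are now known.

By Eq. (5), $[H_1]_1$ gives $q_1^-$, and $[\mathcal N]_3$ then gives $q_1^+$.

Suppose that all moments below order $\ell$ are known. Lemma 1 gives $q_\ell^+$, since $\alpha_\ell\ne0$. If $\ell=2$ or $\ell$ is odd, Lemma 2 gives $q_\ell^-$, since $\beta_\ell\neq0$ for $\mu>-1$. If $\ell\ge4$ is even, Lemma 3 gives $q_\ell^-$.

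No higher moment enters these steps. For odd $\ell$ we used order $2\ell+1$, while $n_{\ell+1}=2\ell+2$. For even $\ell$ we used at most order $2\ell+2$, while $n_{\ell+1}=2\ell+3$. The induction is complete. ∎

The tidal response of an exotic object is rarely known, so we now relax (T).

**Corollary.** *Let $0<\iota<\pi$.*

*(i) Both masses, spins and quadrupoles are determined even if the tidal deformability and absorption are unknown.*

*(ii) For non-absorbing bodies with an unknown adiabatic tidal response, the harmonics $m\le5$ also determine both octupoles and both hexadecapoles.*

*Proof.* Absorption starts at order 5 [18], and the adiabatic response starts at order 10 [19]. The steps through $\ell=2$ use orders up to 4, which proves (i).

Without absorption, every step through $q_4^+$ uses orders up to 8 and is unaffected. At order 10, the response consists of induced quadrupoles. These shift $y_A$ and couple to $\partial_i\partial_j\phi(y_A)$. Two binaries that agree in the previous steps thus differ in $I_m$, at order 10, by

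$$\sum_{A=1}^2\left[a_Ay_A^m+b_A\,my_A^{m-1}+c_A\,m(m-1)y_A^{m-2}\right].$$

By the proof of Lemma 3, $a_1=-a_2$ is a nonzero multiple of their difference in $q_4^-$.

This expression vanishes for $m=0$ because $a_1=-a_2$, and for $m=1$ because the dipole vanishes. If the signals agree, it also vanishes for $m=2,\dots,5$. These six equations form a confluent Vandermonde system, which is nonsingular since $y_1\ne y_2$. Hence $a_A=0$. ∎

### C. Fisher Analysis on the Capability of TianQin

We now consider identical bodies, the case in which the phase is least informative. Write $\theta^-=(\delta,q_1^-,q_2^-,\dots)$. Exchanging the labels and rotating by $\pi$ returns the same binary, so to all PN orders

$$h_m(-\theta^-)=(-1)^mh_m(\theta^-).$$

At $\theta^-=0$, the derivatives with respect to $\theta^-$ therefore contain only odd harmonics. All other derivatives contain only even harmonics. This has two consequences.

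1. If the quadrupoles enter a waveform model only through phases or even harmonics, as in Refs. [5–7], then $\partial h/\partial\kappa_a=0$. The Fisher matrix is singular at any PN order.
2. With the odd-harmonic amplitudes included, the Fisher matrix is block diagonal. Freeing $\kappa_a$ leaves $\Delta\kappa_s$ unchanged, and $\Delta\kappa_{1,2}^2=\Delta\kappa_s^2+\Delta\kappa_a^2$.

We evaluate the odd block for $(\delta,q_1^-,\kappa_a)$, holding the higher moments fixed. We keep the leading term of each parameter in $H_1$, and the term $\delta$ in $H_3$. For spin $\chi$, varying $\kappa_a$ gives $q_2^-=-\frac12\chi^2\kappa_a$.

Since $dt\propto v^{-9}dv$, $\mathcal A^2\propto v^4$ and $S_n^{-1}\propto m^4v^{12}$, the second harmonic contributes $8\rho^2x^7dx$ to Eq. (10), where $x=v/v_c$. Label the circular polarizations by $\sigma=\pm$. Define weights $W_\sigma\propto(1+\sigma\mu)^4$ with $\sum_\sigma W_\sigma=1$, and let $p_\sigma=(5+\sigma\mu)/(1+\sigma\mu)$. Equations (4), (5) and (12) give

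$$\Gamma=\frac{\rho^2v_c^2\sin^2\iota}{128}\sum_\sigma W_\sigma\int_0^1x^9\left[\left(p_\sigma\delta-\frac{8q_1^-v}{1+\sigma\mu}+4q_2^-v^4\right)^2+81^2\delta^2\right]dx.\tag{17}$$

Scale the displacement so that $4q_2^-v_c^4=1$. Letting the coefficient of $x$ vary independently for each $\sigma$ can only lower the minimum. After $x$ is projected out with the weight $x^9$,

$$\|x^4\|^2=\frac1{18}-\frac{12}{15^2}=\frac1{450},\qquad \langle1,x^4\rangle=\frac1{14}-\frac{12}{11\cdot15}=-\frac1{770}.$$

We also have

$$\sum_\sigma W_\sigma p_\sigma=\frac{5+18\mu^2+\mu^4}{1+6\mu^2+\mu^4}\le5 .$$

The weighted integral in Eq. (17) is therefore at least

$$\frac1{450}-\frac{10|\delta|}{770}+\frac{81^2\delta^2}{10}>\frac1{451}\qquad\text{for all }\delta.$$

Hence $(\Delta q_2^-)^{-2}\ge\rho^2v_c^{10}\sin^2\iota/3608$. Within this leading-order model,

$$\boxed{\ \Delta\kappa_a\le\frac{121}{\chi^2\,\rho\,v_c^5\,\sin\iota}\ }\tag{18}$$

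The table evaluates Eq. (18) for $\chi=0.9$, with $\rho=5000$ and $\iota=\pi/4$ as in Ref. [5]. The listed masses keep all three harmonics below about 7 mHz.

| Cutoff $v_c$ | Total mass ($M_\odot$) | $\Delta\kappa_a$, phase only | Bound on $\Delta\kappa_a$, Eq. (18) |
|---|---|---|---|
| $6^{-1/2}$ | $1\times10^6$ | singular | 3.7 |
| 0.50 | $2\times10^6$ | singular | 1.4 |
| 0.65 | $4\times10^6$ | singular | 0.36 |

The first row stops at the Schwarzschild innermost stable orbit. The last corresponds roughly to the cutoff of Ref. [5], the innermost stable orbit of the remnant, for these spins. A leading-order model is only indicative at that velocity.

## IV. Conclusion

A non-precessing inspiral determines the full set of multipole moments of each body, at any mass ratio. Equation (1) can therefore be tested for each body separately, without assuming $\kappa_1=\kappa_2$ and without precession. The information that separates the bodies lies in the odd-harmonic amplitudes, Eqs. (12) and (15). For identical bodies, the phase contains none of it at linear order.

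Like Ryan's theorem, our result is a statement of principle about the PN series. The proof needs only the existence of the lower-moment terms in each coefficient, but a practical extraction would need their values, and many have not been computed. The high moments lie far below the noise of planned detectors. For $\ell\ge5$, the tidal response must also be known.

The TianQin forecast is an analytic, leading-order Fisher estimate, and we have not performed a Bayesian analysis. It gives $\Delta\kappa_a$ of order unity for loud, rapidly spinning binaries, which is larger than the $0.1$ expected for $\kappa_s$. The natural next step is to add the quadrupole amplitude terms to existing tests.

## Appendix: The Mixed Couplings

At leading order, the mixed terms contain no velocities or time derivatives, so we compute them in a stationary metric. Body 1 carries the moment. Its companion has the potential $U=m_2/|\mathbf x-\mathbf y_2|$. On the line through body 1 along $z$,

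$$U=\sum_jU_jz^j,\qquad U_j=m_2P_j(0)/r^{j+1}.$$

Let $\mathbf n$ point from body 2 to body 1, and let $\nabla_\perp$ be the gradient in the orbital plane.

### 1. Mass moments

Take the metric $-e^{-2V}dt^2+e^{2V}d\mathbf x^2$. The test potential $\phi$ is independent of $z$. It redshifts the companion's mass, so

$$V=\phi+[1-\phi(y_2)]U.$$

In a static metric, $E_{ee}=e^{V}(e^{-V})''$, where primes denote $d/ds$ along the geodesic. Thus $-E_{ee}=V''-V'^2$. Since $\phi'=0$ at lowest order, $V'^2$ has no term bilinear in $\phi$ and $U$.

The geodesic obeys $z'=1-V$ and $\mathbf x_\perp''=\nabla_\perp V$. The bilinear part of $V(s)$ is therefore

$$-\left[\phi(y_2)+\phi(y_1)\,s\,\partial_s\right]U(s)$$

plus terms linear in $\nabla\phi(y_1)$. Equation (3) selects the coefficient of $s^\ell$, and $d\tau/dt$ supplies a factor $1-\phi(y_1)$. The coupling is

$$L=-M_\ell U_\ell\left[(\ell+1)\phi(y_1)+\phi(y_2)\right]+\text{terms linear in }\nabla\phi(y_A).\tag{A1}$$

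Terms that vanish by the point-mass equations of motion are also linear in $\nabla\phi(y_A)$, so they do not affect the displayed part.

### 2. Current moments

A stationary vacuum field is described by the Ernst potential $\mathsf E=e^{-2V}+i\Omega$ [20]. With $D$ the connection of the conformally rescaled three-metric, the stationary observers measure

$$E_{ij}+iB_{ij}=\tfrac12\left[D_{\langle i}D_{j\rangle}\mathsf E+\tfrac12e^{2V}\partial_{\langle i}\mathsf E\,\partial_{j\rangle}\mathsf E\right],$$

where angle brackets denote the symmetric trace-free part.

To first order in $V=U$ and in the twist $\Omega$, the Ernst equation reads $\nabla^2\Omega=-4\nabla U\cdot\nabla\Omega$. For a harmonic $\psi$ with $\psi(y_2)=0$, the solution without NUT charge is $\Omega=(1-2U)\psi$. Other homogeneous terms linear in $m_2$ are excluded by dimensional analysis. Hence

$$2B_{ij}=(1-2U)\,\partial_i\partial_j\psi-6\,\partial_{\langle i}U\,\partial_{j\rangle}\psi-2\psi\,\partial_i\partial_jU.\tag{A2}$$

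Parallel transport along the geodesic adds two terms to $2B_{ee}$.

- The tangent tilts by $\int_0^z\nabla_\perp U\,dz'$. This adds $2\,\nabla_\perp\partial_z\psi\cdot\int_0^z\nabla_\perp U\,dz'$.
- The vorticity $\frac12\nabla\psi$ boosts the transported four-velocity relative to the stationary observers. This mixes $E$ into $B$ and adds $2\,\nabla_\perp\partial_zU\cdot\int_0^z\nabla_\perp\psi\,dz'$.

To fix the sign of the second term, put body 2 at the origin and body 1 on the $x$ axis, and take $\psi=2\Omega_0x$. This is a rigid rotation of the frame about the line joining the bodies, so $B_{ee}$ must vanish. Equation (A2) gives $2B_{zz}=-12\Omega_0m_2xz^2/|\mathbf x|^5$, and the boost term cancels it exactly.

For $\psi=z\,g(x,y)$, with $g$ harmonic, the three contributions sum to

$$2B_{ee}=-2g\,(2\partial_zU+z\,\partial_z^2U)+\nabla_\perp g\cdot\left(2z\nabla_\perp U+2\!\int_0^z\!\nabla_\perp U\,dz'+z^2\nabla_\perp\partial_zU\right).\tag{A3}$$

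For odd $\ell\ge3$, the coefficient of $z^{\ell-2}$ is

$$-2\ell(\ell-1)\,g\,U_{\ell-1}+\frac{\ell^2-3\ell+4}{\ell-2}\,\nabla_\perp g\cdot\nabla_\perp U_{\ell-3}.$$

The recurrence $(\ell-1)P_{\ell-1}(0)=-(\ell-2)P_{\ell-3}(0)$ gives $\nabla_\perp U_{\ell-3}=(\ell-1)\,r\,U_{\ell-1}\mathbf n$. Equation (3) then yields

$$L=S_\ell\,\frac{m_2P_{\ell-1}(0)}{r^\ell}\left[-g+\frac{\ell^2-3\ell+4}{2\ell(\ell-2)}\,r\,\mathbf n\cdot\nabla_\perp g\right]_{y_1}.\tag{A4}$$

## References

1. R. O. Hansen, J. Math. Phys. **15**, 46 (1974).
2. E. Poisson, Phys. Rev. D **57**, 5287 (1998).
3. N. V. Krishnendu, K. G. Arun and C. K. Mishra, Phys. Rev. Lett. **119**, 091101 (2017).
4. N. V. Krishnendu and A. B. Yelikar, arXiv:1904.12712.
5. Y.-L. Kong and J.-d. Zhang, arXiv:2401.12066.
6. N. V. Krishnendu, C. K. Mishra and K. G. Arun, arXiv:1811.00317.
7. E. M. Sänger, A. Buonanno, A. K. Mehta and J. Steinhoff, arXiv:2608.07237.
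8. Z. Lyu, M. LaHaye, H. Yang and B. Bonga, arXiv:2308.09032.
9. F. D. Ryan, Phys. Rev. D **52**, 5707 (1995).
10. C. Li and G. Lovelace, arXiv:gr-qc/0702146.
11. A. Nagar *et al.*, Phys. Rev. D **99**, 044007 (2019).
12. Q. Henry, S. Marsat and M. Khalil, arXiv:2209.00374.
13. M. Levi and J. Steinhoff, J. High Energy Phys. 09 (2015) 219.
14. L. Blanchet, Living Rev. Relativ. **17**, 2 (2014).
15. W. D. Goldberger and A. Ross, Phys. Rev. D **81**, 124015 (2010).
16. J. Luo *et al.*, Class. Quantum Grav. **33**, 035010 (2016).
17. S. Marsat, Class. Quantum Grav. **32**, 085008 (2015).
18. K. Alvi, Phys. Rev. D **64**, 104020 (2001).
19. É. É. Flanagan and T. Hinderer, Phys. Rev. D **77**, 021502 (2008).
20. H. Stephani *et al.*, *Exact Solutions of Einstein's Field Equations*, 2nd ed. (Cambridge University Press, 2003), Chap. 18.
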